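\documentclass{epl2}
\usepackage{amsmath}

\newcommand{\kb}{k_\mathrm{B}}
\renewcommand{\d}{{\rm d}}
\renewcommand{\vec}[1]{\mbox{\boldmath $#1$}}
\newcommand{\m}{{\rm m}}
\newcommand{\sv}{\sigma_\mathrm{vis}}
\newcommand{\sh}{\sigma_\mathrm{hid}}
\newcommand{\km}{k_\mathrm{min}}

\title{The Minimal Hidden Dissipation of a Markovian Stepper}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
The ratio of forward to backward steps of a molecular motor often depends on the load more weakly than detailed balance predicts.
The discrepancy is measured by the reversibility parameter $\theta$ of Harada and Nakagawa, who traced $\theta \neq 1$ to a branching of the dominant paths at low temperature.
In this letter, we determine how much dissipation a given $\theta$ requires.
We consider Markov networks and overdamped Langevin systems that pass through a dwell state in every period, at any temperature and with any number of hidden variables.
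If the transition states lie within one step length, the entropy production rate exceeds the value visible in the step frequencies $k_\pm$ by at least $8k_+k_-(1-\theta)^2/(k_++k_-)$.
For networks, the coefficient is optimal at every $k_+/k_-$, and the least hidden dissipation is obtained exactly at stall, asymptotically for small and for large $|1-\theta|$, and within a factor of $13$ in all cases.
We also show that $\theta$ can exceed unity, and that $\theta=1$ is compatible with branched paths.
}

\begin{document}

\maketitle

Single-molecule experiments follow the steps of a molecular motor under a controlled load, but they rarely resolve the chemical reactions that drive these steps.
Much of the free energy consumed by the motor may therefore be dissipated out of sight.
Near its stall force, for example, kinesin is thought to hydrolyze ATP while making no net progress \cite{Nishiyama:2002, Carter:2005, Liepelt:2007}.

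Let $k_+$ and $k_-$ be the frequencies of forward and backward steps of size $\ell$, let $f$ be the force applied along the track, and put $\beta \equiv (\kb T)^{-1}$.
The detailed-balance condition for the steps would make $k_+/k_-$ proportional to $\exp(\beta f\ell)$, so that
\begin{equation}
\theta \equiv \frac{1}{\beta\ell}\frac{\partial}{\partial f}\ln\frac{k_+}{k_-}
\label{e.def}
\end{equation}
would equal unity.
The value reported for kinesin is $\theta\simeq 0.4$ \cite{Nishiyama:2002}.

Harada and Nakagawa \cite{Harada:2007} explained such values with a Langevin model that has one hidden variable and obeys the local detailed-balance (LDB) condition.
Using Kramers rates, they expressed $\theta$ as a weighted average of saddle positions.
In the low-temperature limit, this becomes
\begin{equation}
\theta = (\tilde x_+-\tilde x_-)/\ell ,
\label{e.saddle}
\end{equation}
where $\tilde x_\pm$ are the positions of the lowest forward and backward saddles.
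They concluded that $\theta=1$ when the hidden variable is undriven or the dominant backward path retraces the forward one, and that a deviation signals branching.
They left open whether $\theta$ can exceed unity.
Their criterion also does not say how much dissipation is needed to produce a given deviation.

Since then, many lower bounds on the entropy production rate $\sigma$ (in units of $\kb$) have been derived from partial observations.
They use current fluctuations \cite{Barato:2015, Roman:2026}, stalling states \cite{Polettini:2017, Bisker:2017}, or the order and timing of visible events \cite{Martinez:2019, Meer:2022, Harunari:2022, Degunther:2023}.
For a stepper, the basic estimate of this kind is the first term in
\begin{equation}
\sigma=\sv+\sh, \qquad \sv\equiv(k_+-k_-)\ln\frac{k_+}{k_-},
\label{e.split}
\end{equation}
and we call the remainder $\sh$ the hidden dissipation.
If the steps form Poisson processes, no analysis of the record at a single force can certify more than $\sv$, because a simple hopping model with $\sh=0$ produces the same record.

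Response measurements carry further information.
The Harada--Sasa equality \cite{Harada:2005} gives the heat dissipated by the observed coordinate, but it requires the response at all frequencies.
Other bounds on response involve cycle affinities \cite{Owen:2020} or further properties of the underlying network \cite{Gu:2026}.
Closest to the present work is the response uncertainty relation, conjectured by Ptaszy\'nski, Aslyamov and Esposito \cite{Ptaszynski:2024} and subsequently proved \cite{Aslyamov:2025, Kwon:2024}.
It states that if a parameter multiplies both rates of each transition $e$ by a common factor with logarithmic derivative $c_e$, then the squared response of a current, divided by its variance per unit time, is at most $\sigma\max_e c_e^2/2$.
This relation constrains the total $\sigma$, and does not separate $\sh$ from $\sv$.

In this letter, we first derive an exact expression for $\theta$ that needs no low-temperature limit.
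From it we obtain two lower bounds on $\sh$ itself, valid at every load.
We then construct networks that approach these bounds, and thereby identify the least dissipation compatible with $k_+$, $k_-$ and $\theta$.
Finally, we answer the question left open in ref.~\cite{Harada:2007} and explain how the bounds can be applied to stepping records.

We begin with Markov networks, and treat Langevin systems afterwards.
The network is a periodic chain of identical, finite, connected links.
Successive links meet only at the dwell states $\m_n$, located at $x=n\ell$.
A step is completed when the motor reaches a dwell state different from the one it last visited, and $k_\pm$ are the stationary frequencies of such steps.
The inside of a link is arbitrary: it may contain any number of states, parallel transitions, side branches and driven cycles.
When the time spent inside the links is negligible, the motor is a Markovian stepper in the sense of ref.~\cite{Harada:2007}, but this limit is not required.

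Consider the link from $\m_0$ to $\m_1$.
Each edge $e$ is given an orientation $i\to j$, with positive rates $R_e$ from $i$ to $j$ and $R_{\bar e}$ from $j$ to $i$.
If $x_i$ is the position of state $i$, the LDB condition gives $\partial_f\ln(R_e/R_{\bar e})=\beta(x_j-x_i)$.
Hence there is a number $x_e$, the position of the transition state, such that
\begin{equation}
\partial_f\ln R_e=\beta(x_e-x_i),\qquad \partial_f\ln R_{\bar e}=\beta(x_e-x_j).
\label{e.xe}
\end{equation}
Let $W$ be the length of an interval containing all the $x_e$ of the link.
One may take $W=\ell$ if the states lie in $[0,\ell]$ and every transition state lies between the two states that it connects.

For a function $\psi$ on the link, we write
\begin{equation}
J_e[\psi]\equiv\psi_iR_e-\psi_jR_{\bar e},\qquad \nabla\psi\equiv\psi_j-\psi_i,\qquad \bar\psi\equiv(\psi_i+\psi_j)/2 .
\end{equation}
Sums without an index run over the edges of the link.
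Let $p$ be the stationary probability modulo translations, and $P$ its value at the dwell state.
Then $\sigma=\sum J_e[p]\ln(p_iR_e/p_jR_{\bar e})$.
As in transition path theory \cite{Metzner:2009}, we write $p=p^++p^-$ according to whether $\m_0$ or $\m_1$ was visited last.
At $(\m_0,\m_1)$, the function $p^+$ takes the values $(P,0)$, and $p^-$ takes the values $(0,P)$.
We also introduce the committor $h_i$, the probability of reaching $\m_1$ before $\m_0$ from state $i$.
Last, we define
\begin{equation}
q\equiv\frac{p^+}{k_+}+\frac{p^-}{k_-},\qquad u\equiv J_e[q].
\label{e.q}
\end{equation}
This reweighting makes forward and backward steps equally frequent, so that $u$ is the current that still circulates inside a stalled link.
Stalling distributions were used in a similar way in refs.~\cite{Polettini:2017, Bisker:2017}.

With these definitions, our first result is the identity
\begin{equation}
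\theta=1+\frac1\ell\sum x_e\,u\,\nabla h .
\label{e.id}
\end{equation}
If every edge joins $\m_0$ directly to $\m_1$, then $\nabla h=1$, and $u$ is the difference between the fractions of forward and backward steps that use the edge.
In that case, eq.~(\ref{e.id}) is the weighted average of ref.~\cite{Harada:2007}.

To state the bounds, we define
\begin{equation}
\delta\equiv\frac{\ell}{W}|1-\theta|,\quad H\equiv\frac{2k_+k_-}{k_++k_-},\quad G\equiv\sqrt{k_+k_-},\quad \Lambda\equiv\frac{k_+-k_-}{\ln(k_+/k_-)} .
\end{equation}
The three means satisfy $H\le G\le\Lambda$, and all equal $k$ at stall, where $k_+=k_-=k$.
Every network of the above type obeys
\begin{align}
\sh&\ge4H\delta^2, \label{e.b1}\\
2\delta&\le\sqrt{\sh/\Lambda}+2\sh/G . \label{e.b2}
\end{align}
These inequalities are the central result of this letter.
They contain neither the number of hidden states nor their rates or affinities.
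The second is the stronger one when $k_+\neq k_-$ and $\delta$ is small.

Little room is left for improvement.
Let $\Phi$ be the infimum of $\sh$ over all networks with given $k_+$, $k_-$, $\theta$ and $W/\ell$.
For either sign of $1-\theta$, we will show that
\begin{gather}
4H\delta^2\le\Phi\le4\Lambda\delta^2, \qquad \text{so that }\ \Phi=4k\delta^2\ \text{ at stall}, \label{e.phi1}\\
\lim_{\delta\to0}\Phi/\delta^2=4\Lambda,\qquad \lim_{\delta\to\infty}\Phi/\delta^2=4H, \label{e.phi2}\\
M/13\le\Phi\le M,\qquad M\equiv\min\{4\Lambda\delta^2,\ 12H\delta^2+7G\delta\}. \label{e.phi3}
\end{gather}
In particular, the coefficient in eq.~(\ref{e.b1}) cannot be increased for any $k_\pm$.
The stall case of eq.~(\ref{e.b1}) can also be deduced by combining eq.~(\ref{e.id}) with the response uncertainty relation for $c_e=x_e-\mathrm{const}$.
Its optimality, and the bounds on the excess over $\sv$ away from stall, need the arguments given below.

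We now derive these statements, starting from two summation rules.
The currents $J_e[p^\pm]$ are conserved at the interior states and carry the net fluxes $\pm k_\pm$ from $\m_0$ to $\m_1$.
Therefore, for any function $\chi$,
\begin{equation}
\sum J_e[p^\pm]\nabla\chi=\pm k_\pm\,[\chi(\m_1)-\chi(\m_0)],\qquad \sum u\nabla\chi=0 .
\label{e.s1}
\end{equation}
Next, in the sum $\sum J_e[\zeta]\nabla h$, the coefficient of $\zeta_i$ is the mean rate of change of $h$ at state $i$.
This vanishes at the interior states, so that
\begin{equation}
\sum J_e[\zeta]\nabla h=0\qquad\text{if }\ \zeta(\m_0)=\zeta(\m_1)=0 .
\label{e.s2}
\end{equation}

To prove eq.~(\ref{e.id}), put $x^+=0$ and $x^-=\ell$, and define
\begin{equation}
\zeta^\pm_i\equiv\partial_fp^\pm_i-[\beta(x_i-x^\pm)+\partial_f\ln P]\,p^\pm_i .
\label{e.zeta}
\end{equation}
Both functions vanish at $\m_0$ and $\m_1$, and eq.~(\ref{e.xe}) gives
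\begin{equation}
\partial_fJ_e[p^\pm]=J_e[\zeta^\pm]+[\beta(x_e-x^\pm)+\partial_f\ln P]\,J_e[p^\pm].
\label{e.dj}
\end{equation}
We differentiate the first relation in eq.~(\ref{e.s1}) at fixed $\chi$, and then set $\chi=h$.
The term containing $\zeta^\pm$ drops out by eq.~(\ref{e.s2}), leaving
\begin{equation}
\partial_f\ln k_\pm=\partial_f\ln P-\beta x^\pm\pm\frac{\beta}{k_\pm}\sum x_eJ_e[p^\pm]\nabla h .
\end{equation}
The difference of these two equations is eq.~(\ref{e.id}).
Since $\sum u\nabla h=0$, we may measure $x_e$ from the center of the interval of length $W$.
Hence
\begin{equation}
2\delta\le\sum|u\nabla h| .
\label{e.l1}
\end{equation}

Next, we write $\sh$ as a sum of nonnegative terms, using a decomposition of the type introduced by Hatano and Sasa \cite{Hatano:2001} with $q$ as the reference state.
Put
\begin{equation}
g\equiv\frac{p^-}{k_-q}\in[0,1],\qquad w\equiv\frac pq=k_+(1-g)+k_-g .
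\label{e.w}
\end{equation}
On each edge, let $a\equiv q_iR_e$ and $b\equiv q_jR_{\bar e}$, so that $u=a-b$ and $J\equiv J_e[p]=w_ia-w_jb$.
With $\Psi(a,b)\equiv a\ln(a/b)-a+b\ge0$, we define
\begin{align}
s&\equiv w_i\Psi(a,b)+w_j\Psi(b,a)=J\ln(a/b)+u\nabla w, \label{e.s}\\
v&\equiv a\Psi(w_i,w_j)+b\Psi(w_j,w_i)=J\ln(w_i/w_j)+u\nabla w. \label{e.v}
\end{align}
The entropy production of the edge is $s+v-2u\nabla w$.
Because $w(\m_0)=k_+$ and $w(\m_1)=k_-$, eq.~(\ref{e.s1}) gives
\begin{equation}
\sum v=\sv,\qquad \sum s=\sh .
\label{e.sum}
\end{equation}

Three inequalities hold on every edge:
\begin{align}
s&\ge\frac{u^2(\sqrt{w_i}+\sqrt{w_j})^2}{2(a+b)}, \label{e.e1}\\
s&\ge\frac{2u^2}{a/w_i+b/w_j}, \label{e.e2}\\
sv&\ge(u\nabla w)^2 . \label{e.e3}
\end{align}
In proving them, we may assume $u\neq0$.
Taylor's formula and Jensen's inequality give the estimate familiar from the proof of Pinsker's inequality,
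\begin{equation}
\Psi(a,b)=u^2\int_0^1\frac{(1-t)\,\d t}{b+tu}\ge\frac{3u^2}{2(a+2b)} .
\label{e.pin}
\end{equation}
Thus $s\ge\frac32u^2[w_i/(a+2b)+w_j/(2a+b)]$, and eq.~(\ref{e.e1}) follows from the Cauchy--Schwarz inequality.

For eq.~(\ref{e.e2}), we expand the product and apply the arithmetic--geometric mean inequality to the cross terms:
\begin{equation}
\Bigl(\frac a{w_i}+\frac b{w_j}\Bigr)s\ge a\Psi(a,b)+b\Psi(b,a)+2\sqrt{ab\,\Psi(a,b)\Psi(b,a)} .
\end{equation}
Let $\tau\equiv u/(a+b)$.
The first two terms add up to $u^2(2\tau^{-1}\mathrm{artanh}\,\tau-1)\ge u^2(1+2\tau^2/3+2\tau^4/5)$.
Equation~(\ref{e.pin}) implies $\Psi(a,b)\Psi(b,a)\ge u^4/(a+b)^2$, so the last term is at least $u^2\sqrt{1-\tau^2}\ge u^2(1-\tau^2/2-\tau^4/2)$.
The total is at least $u^2(2+\tau^2/6-\tau^4/10)\ge2u^2$, as required.

For eq.~(\ref{e.e3}), homogeneity allows us to set $a=1/b=\exp\lambda$ and $w_i=1/w_j=\exp\mu$.
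Then $u=2\sinh\lambda$, $\nabla w=-2\sinh\mu$ and $J=2\sinh(\lambda+\mu)$.
With $S(z)\equiv z^{-1}\sinh z$, eqs.~(\ref{e.s}) and (\ref{e.v}) give
\begin{equation}
sv-(u\nabla w)^2=16\lambda\mu(\lambda+\mu)^2S(\lambda+\mu)\,[S(\lambda+\mu)-S(\lambda)S(\mu)] .
\end{equation}
The function $\ln S$ is even and convex, and vanishes at the origin.
The square bracket is therefore nonnegative for $\lambda\mu\ge0$ and nonpositive for $\lambda\mu\le0$, which proves the claim.

We can now prove eq.~(\ref{e.b1}).
For any $\psi$, direct expansion gives
\begin{equation}
J_e[\psi]\nabla(h^2)-2J_e[\psi h]\nabla h=(\psi_iR_e+\psi_jR_{\bar e})(\nabla h)^2 .
\label{e.qv0}
\end{equation}
We sum this for $\psi=p^+$, noting that $p^+h$ vanishes at both ends of the link.
We do the same for $\psi=p^-$, with $1-h$ in place of $h$.
Equations~(\ref{e.s1}) and (\ref{e.s2}) then yield
\begin{equation}
\sum(p^\pm_iR_e+p^\pm_jR_{\bar e})(\nabla h)^2=k_\pm .
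\label{e.qv}
\end{equation}
By the Cauchy--Schwarz inequality, $q/w=q^2/p\le p^+/k_+^2+p^-/k_-^2$.
Hence $\sum(a/w_i+b/w_j)(\nabla h)^2\le1/k_++1/k_-=2/H$.
Together with eqs.~(\ref{e.l1}), (\ref{e.sum}) and (\ref{e.e2}), this gives
\begin{equation}
4\delta^2\le\sum\frac{u^2}{a/w_i+b/w_j}\ \sum\Bigl(\frac a{w_i}+\frac b{w_j}\Bigr)(\nabla h)^2\le\frac{\sh}{H} .
\end{equation}

At stall, eq.~(\ref{e.b2}) follows from eq.~(\ref{e.b1}).
For $k_+\neq k_-$, we write $h=g+\epsilon$ and estimate the two contributions to eq.~(\ref{e.l1}) separately.
Since $\nabla w=(k_--k_+)\nabla g$, eqs.~(\ref{e.sum}) and (\ref{e.e3}) give
\begin{equation}
\sum|u\nabla g|\le\frac{\sqrt{\sh\sv}}{|k_+-k_-|}=\sqrt{\frac{\sh}{\Lambda}} .
\label{e.part1}
\end{equation}

It remains to show that $\epsilon$ is small when $\sh$ is small.
The function $\epsilon$ vanishes at both ends, and $qg=p^-/k_-$.
Thus $\sum J_e[q\epsilon]\nabla h=0$ by eq.~(\ref{e.s2}), and $\sum J_e[qg]\nabla\epsilon=0$ by eq.~(\ref{e.s1}).
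We subtract these relations, using the product rule
\begin{equation}
J_e[q\psi]=u\bar\psi-\tfrac12(a+b)\nabla\psi .
\label{e.prod}
\end{equation}
For any constant $g_0$, the result is
\begin{equation}
E\equiv\tfrac12\sum(a+b)(\nabla\epsilon)^2=\sum u\,(\bar\epsilon\,\nabla h-\bar g\,\nabla\epsilon)=-2\sum u\,(\bar g-g_0)\nabla\epsilon .
\label{e.E}
\end{equation}
In the last step, we used $\nabla(\psi\chi)=\bar\psi\nabla\chi+\bar\chi\nabla\psi$ and the fact that $\sum u\nabla\chi=0$ for $\chi=\epsilon^2$, $\epsilon g$ and $\epsilon$.

Choose $K\equiv(\sqrt{k_+}+\sqrt{k_-})^2$ and $g_0\equiv\sqrt{k_+/K}$.
Then $K(g-g_0)^2\le w$, because the left-hand side is convex in $g$ and equality holds at $g=0$ and $g=1$.
Equation~(\ref{e.e1}) now gives $u^2(\bar g-g_0)^2/(a+b)\le s/(2K)$.
Applying the Cauchy--Schwarz inequality to eq.~(\ref{e.E}), we find $E^2\le4E\sh/K$, that is, $E\le4\sh/K$.
Equation~(\ref{e.e1}) also gives $u^2/(a+b)\le s/(2\km)$, where $\km\equiv\min(k_+,k_-)$.
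Therefore
\begin{equation}
\Bigl(\sum|u\nabla\epsilon|\Bigr)^2\le\frac{\sh E}{\km}\le\frac{4\sh^2}{\km K}\le\frac{4\sh^2}{G^2} .
\label{e.part2}
\end{equation}
Equations~(\ref{e.l1}), (\ref{e.part1}) and (\ref{e.part2}) prove eq.~(\ref{e.b2}).

The same argument applies to overdamped Langevin dynamics.
Let $\vec r=(x,y_1,y_2,\ldots)$, where the hidden variables may be angles, and let the probability current be
\begin{equation}
\vec J[\psi]=\beta D\,[\vec F(\vec r)+f\vec e_x]\,\psi-D\nabla\psi .
\end{equation}
Here $D$ is a constant positive-definite diffusion matrix, and $\vec F$ is a smooth periodic force that need not be conservative.
The links are bounded domains with reflecting walls, and $W$ is their extent along $x$.
They are joined by dwell regions, in which the force has a potential and the distribution is held in Boltzmann form, as in Kramers' method \cite{Kramers:1940}.
Thus $p^+$ equals $P$ times the normalized Boltzmann density at the left end of the link and vanishes at the right end, and conversely for $p^-$.
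The entropy production rate is the integral of $\vec J[p]\cdot D^{-1}\vec J[p]/p$ over the link.

With sums replaced by integrals, eqs.~(\ref{e.s1}) and (\ref{e.s2}) follow by integration by parts.
Equations~(\ref{e.zeta}) and (\ref{e.dj}) hold with $x_i$ and $x_e$ replaced by $x$, and with $x^\pm$ the mean positions in the two dwell regions, which differ by $\ell$.
This gives
\begin{equation}
\theta=1+\frac1\ell\int\d\vec r\;x\,\vec u\cdot\nabla h,\qquad \vec u\equiv\vec J[q].
\label{e.idl}
\end{equation}
The product rule becomes $\vec J[q\psi]=\psi\vec u-qD\nabla\psi$.
It shows that the local entropy production is again $s+v-2\vec u\cdot\nabla w$, with
\begin{equation}
s=\frac wq\,\vec u\cdot D^{-1}\vec u,\qquad v=\frac qw\,\nabla w\cdot D\nabla w=-\vec J[p]\cdot\nabla\ln w+\vec u\cdot\nabla w ,
\end{equation}
so that eq.~(\ref{e.sum}) holds.
The right-hand side of eq.~(\ref{e.qv0}) becomes $2\psi\nabla h\cdot D\nabla h$.
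In the remaining steps, one sets $w_i=w_j=w$, and replaces $(a+b)(\nabla\psi)^2$ by $2q\nabla\psi\cdot D\nabla\psi$ and $u^2/(a+b)$ by $\vec u\cdot D^{-1}\vec u/(2q)$.
Equations~(\ref{e.e1}) and (\ref{e.e2}) then become equalities, and eq.~(\ref{e.e3}) is the Cauchy--Schwarz inequality.
Hence eqs.~(\ref{e.b1}) and (\ref{e.b2}) hold unchanged.

To establish eqs.~(\ref{e.phi1})--(\ref{e.phi3}), we next study a family of solvable networks.
The link consists of one or two parallel chains, labeled by $c$.
Chain $c$ is to carry the fractions $\eta_c^\pm>0$ of the forward and backward steps, with $\sum_c\eta_c^\pm=1$.
It has states $i=0,\ldots,N$, where $0$ and $N$ are the dwell states.
The states $i-1$ and $i$ are joined by two edges, whose rates at the force considered are
\begin{equation}
R_e=\tfrac12\nu_{i-1}(1\pm t_i),\qquad R_{\bar e}=\tfrac12\nu_i(1\mp t_i),\qquad |t_i|<1 .
\end{equation}
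The edge with the upper signs has $x_e=W$, and the other has $x_e=0$.
For $W=\ell$ and odd $N$, we can place the states alternately at $x=0$ and $x=\ell$, so that no transition state lies outside its own edge.
We set $\nu_0=N\eta_c^+k_+/P$ and $\nu_N=N\eta_c^-k_-/P$.
The interior $\nu_i$ are restricted only by the normalization of $p$.
Taking them large gives $P\to1$, so the family includes Markovian steppers.

Inside a chain, the total rates to the left and to the right are equal.
It follows that $h_i=i/N$, $q_i\nu_i=NA_c(i/N)$ and $p_i\nu_i=NB_c(i/N)$, where
\begin{equation}
A_c(z)\equiv\eta_c^+(1-z)+\eta_c^-z,\qquad B_c(z)\equiv\eta_c^+k_+(1-z)+\eta_c^-k_-z ,
\end{equation}
and that the step frequencies are $k_\pm$.
Let $\bar A$ and $\bar B$ be the values of these functions at the midpoint of a bond.
On the edge with $x_e=W$, we have $u=Nt_i\bar A+(\eta_c^+-\eta_c^-)/2$, and the second term cancels in the sum over $c$.
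Equation~(\ref{e.id}) and the definition of $\sigma$ thus give
\begin{gather}
\frac\ell W(\theta-1)=\sum_{c,i}t_i\bar A,\qquad \sh=C+4N\sum_{c,i}\bar B\,t_i\,\mathrm{artanh}\,t_i, \label{e.chain}\\
C\equiv\sum_c(\eta_c^+k_+-\eta_c^-k_-)\ln(\eta_c^+/\eta_c^-).
\end{gather}
We choose $t_i$ proportional to $\bar A/\bar B$, with the constant fixed by the prescribed $\theta$.
Then $t_i=O(1/N)$, and the limit $N\to\infty$ yields
\begin{equation}
\Phi\le C+\frac{4\delta^2}{Q},\qquad Q\equiv\sum_c\int_0^1\frac{A_c(z)^2}{B_c(z)}\,\d z .
\label{e.upper}
\end{equation}
We use three choices of the fractions $\eta^\pm_c$.

First, a single chain has $C=0$ and $Q=1/\Lambda$.
Together with eq.~(\ref{e.b1}), this proves eq.~(\ref{e.phi1}).
Since $\Phi$ also satisfies eq.~(\ref{e.b2}), we obtain $\sqrt{\Phi/\Lambda}\ge2\delta-8\Lambda\delta^2/G$, which gives the first limit in eq.~(\ref{e.phi2}).

Second, take two chains with $(\eta^+,\eta^-)=(1-\eta,\eta)$ and $(\eta,1-\eta)$.
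For fixed $\eta$, the constant $C$ is finite, so that $\limsup_{\delta\to\infty}\Phi/\delta^2\le4/Q$.
As $\eta\to0$, bounded convergence gives $Q\to1/(2k_+)+1/(2k_-)=1/H$.
This proves the second limit.

Third, suppose that $k_+\ge k_-$, the other case being symmetric.
Give one chain the fractions $(\eta k_-/k_+,\eta)$, and the other chain the rest.
The first chain has $B=\eta k_-$ and $A\ge\eta z$, so that $Q\ge\eta/(3k_-)$.
It does not contribute to $C$, and $C\le-k_+\ln(1-\eta)\le k_+\xi$ with $\xi\equiv\eta/(1-\eta)$.
Hence $\Phi\le k_+\xi+12k_-\delta^2(1+1/\xi)$.
Minimizing over $\xi>0$ gives $\Phi\le12k_-\delta^2+4\sqrt3\,G\delta$, and therefore $\Phi\le M$.
Conversely, eq.~(\ref{e.b2}) requires either $\sqrt{\sh/\Lambda}\ge4\delta/7$ or $\sh\ge5G\delta/7$.
In the former case, $M\le4\Lambda\delta^2\le(49/4)\sh$.
In the latter, eq.~(\ref{e.b1}) gives $M\le(3+49/5)\sh$.
Both factors are less than $13$, which completes the proof of eq.~(\ref{e.phi3}).

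These chains realize every real value of $\theta$.
Values above unity occur even in the two-variable model of ref.~\cite{Harada:2007}, in which a force $F$ drives a hidden variable $y$ of period $L$.
To see this, we shear the first potential studied there, defining $U$ by
\begin{equation}
U\Bigl(X+\alpha\sin\frac{\pi X}{\ell}\sin\frac{\pi Y}{L},\,Y\Bigr)=-U_0\cos\frac{\pi X}{\ell}\cos\frac{\pi Y}{L},\qquad 0<\alpha<\frac\ell\pi .
\end{equation}
The shear is invertible, commutes with the translations by $(\ell,\pm L)$, and leaves $y$ unchanged.
At $f=0$, it therefore moves the critical points of $U-Fy$ without changing their energies.
For small $\kappa\equiv FL/(\pi U_0)>0$, the saddles connect the same wells as at $F=0$.
The lowest saddles of the well at $X=0$ lie at $Y=L/2$ and $X=\pm(\ell/\pi)\arccos\kappa$.
In the low-temperature limit, eq.~(\ref{e.saddle}) gives
\begin{equation}
\theta=\frac2\pi\arccos\kappa+\frac{2\alpha}{\ell}\sqrt{1-\kappa^2} .
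\end{equation}
This exceeds unity for sufficiently small $\kappa$, which answers the question of ref.~\cite{Harada:2007}.
Moreover, for small $\alpha$, it passes through unity at $\kappa\simeq\pi\alpha/\ell$.
The dominant paths are still branched at that point, since forward and backward steps both increase $y$ by $L$.
Thus $\theta=1$ does not certify that the dominant paths are reversible.

In conclusion, the reversibility parameter sets a quantitative lower limit on the dissipation that is absent from the step counts.
The limit holds at any temperature and load, and for any structure of the links.
At stall, the best possible statement for networks is that each step produces an entropy of at least $2\delta^2\kb$ on average, and the cheapest mechanism is a long series of weakly driven cycles.
Away from stall, the least cost of a small deviation is set by the logarithmic mean of the step frequencies, and that of a large deviation by their harmonic mean.

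We now turn to experiments.
If the value $\theta\simeq0.4$ for kinesin refers to complete steps between dwell states, and if $W\le\ell$, then at least about $0.7\,\kb$ is produced per step at stall.
This is much less than the free energy of ATP hydrolysis divided by $T$, but eq.~(\ref{e.phi1}) shows that these data alone cannot certify more.
The first proviso matters, because lumping states together can by itself spoil the detailed-balance condition \cite{Hartich:2021}.
In particular, Tsygankov, Lind\'en and Fisher \cite{Tsygankov:2007} showed that hidden substeps reduce the apparent $\theta$ even in a single-cycle model.

This difficulty can be removed when a single observed transition is the only connection between successive periods, as in the kinesin network of ref.~\cite{Liepelt:2007}.
Let $n_\pm$ be the frequencies of this transition in the two directions.
Let $\pi_{+-}$ be the probability that a forward transition is followed by a backward one, and similarly for the other pairs.
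Take as the dwell state the state in which the forward transition ends.
After a backward transition, the motor must reach the preceding dwell state before it can make another backward transition.
The probability that it reaches this state before recrossing forward is therefore $\pi_{--}/\pi_{+-}$.
Using also $k_+-k_-=n_+-n_-$ and $n_+\pi_{+-}=n_-\pi_{-+}$, we obtain
\begin{equation}
k_-=n_-\frac{\pi_{--}}{\pi_{+-}},\qquad k_+=n_+\frac{\pi_{++}}{\pi_{-+}},\qquad \frac{k_+}{k_-}=\frac{\pi_{++}}{\pi_{--}} .
\end{equation}
The last ratio is the one used in refs.~\cite{Tsygankov:2007, Meer:2022, Harunari:2022}.
Given $W$, eqs.~(\ref{e.b1}) and (\ref{e.b2}) can thus be evaluated from step sequences recorded at neighboring loads.

Several limitations should be kept in mind.
Some knowledge of $W$ is indispensable, since eq.~(\ref{e.chain}) shows that $\theta-1$ grows in proportion to $W$ at fixed dissipation.
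For Langevin systems, we assumed that the dwell regions are equilibrated and cannot be bypassed.
Optimality has been proved only for networks whose size and affinities can be chosen freely, and stronger bounds may hold when these are fixed.
Finally, we have not found a closed form for $\Phi$ at intermediate $\delta$ away from stall, where it is determined only to within the factors in eqs.~(\ref{e.phi1}) and (\ref{e.phi3}).

\end{document}
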